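\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title[A short classification of rank one log del Pezzo surfaces]
{A short recursive classification of rank one log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic different from two and three, we show that the minimal
resolutions of rank one log del Pezzo surfaces are exactly the surfaces obtained
from four kinds of seeds by repeating one kind of blow up. This replaces Lacini's
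list of twenty-two families, which is incomplete in characteristic five, by a
recursive classification with a proof of a few pages. We recover liftability and
the bound of four singular points in characteristic larger than five. We do not
recover a list in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the Minimal Model Program of a klt surface ends with a Mori fiber space
over a point, the result is a log del Pezzo surface of rank one. Keel and
M\textsuperscript{c}Kernan \cite{KM99} studied these surfaces by means of a
sequence of two-ray games, the \emph{hunt}. Lacini extended their work to all
characteristics other than two and three. According to
\cite[Theorem 1.1]{Lac20}, every such surface is Gorenstein or lies in one of the
families LDP1--LDP22.

That statement cannot be proved as intended. Nagaoka \cite[Example 4.2]{Nag21}
found surfaces in characteristic five that it omits, and we check one of them in
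Proposition \ref{missing}. The published version \cite{Lac24} has twenty-four
families. Nagaoka's review \cite{Nag25} shortens its proof and names one more
surface that may be missing. The shortened proof still needs the whole analysis
of the hunt for surfaces without tigers, including several computer searches.

Here we prove a classification that needs neither. It is based on one operation.

\begin{definition}\label{elementary}
Let $X'$ be the minimal resolution of a rank one log del Pezzo surface, with
reduced exceptional divisor $D'$. Let $A$ be a $(-1)$ curve such that $A+D'$ has
simple normal crossings. Blow up a point of $A$, and let $D$ be the strict
transform of $A+D'$. The blow up is \emph{elementary} if $D$ is a disjoint union
of resolution graphs of klt singularities, and the coefficients
\eqref{coefficients} of the one or two components of $D$ that meet the new
$(-1)$ curve have sum less than one.
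\end{definition}

\begin{theorem}[Recursive classification]\label{main}
Let $k$ be algebraically closed, with $\operatorname{char}(k)\neq2,3$. A surface
over $k$ is the minimal resolution of a rank one log del Pezzo surface if and
only if it is obtained by a possibly empty sequence of elementary blow ups from
one of the following \emph{seeds}.
\begin{enumerate}
\item[(I)] The minimal resolution $Y$ of a Gorenstein rank one log del Pezzo
surface, including $\PP^2$.
\item[(II)] The surface $\FF_n$, $n\geqslant3$, modified in at most three fibers:
in each, blow up a point off the negative section and then the node of the
resulting fiber.
\item[(III)] A surface $Y$ as in (I) with an irreducible singular curve
$B\in|-K_Y|$, blown up $j$ times along $B$ over its singular point. Here
$K_Y^2\leqslant j\leqslant3$, and $j=1$ if $B$ is nodal.
\item[(IV)] Only if $\operatorname{char}(k)=5$: the plane, blown up three times
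along the cubic $y=x^3$ over its cusp, and along the conic $x=y^2$ five times over
$(1,1)$ and twice over $(0,0)$.
\end{enumerate}
\end{theorem}

The seeds of type I are classical. Apart from $\PP^2$ and $\FF_2$, they are blow
downs of extremal rational elliptic surfaces \cite{Ye02}, which are listed
together with their singular fibers in \cite{MP86,Lan91,Lan94}. Twenty-seven
singularity types occur. This is also how \cite[Appendix B]{Lac20} treats them.
We have nothing to add to that part, and no proof below uses the list.

Theorem \ref{main} covers the same surfaces and characteristics as Lacini's
theorem, and its condition is sufficient as well as necessary. It falls short of
his in one respect: \emph{we do not solve the recursion}. In particular we do not
reprove the twenty-four families of \cite{Lac24}, or enumerate the surfaces
without tigers. Each step is nevertheless effective (Proposition
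\ref{effective}), and the two main consequences of Lacini's list follow quickly.

\begin{corollary}[Lifting and the Bogomolov bound]\label{lifting}
Let $S$ be a rank one log del Pezzo surface over an algebraically closed field of
characteristic $p>5$, with minimal resolution $X$ and reduced exceptional divisor
$D$. Then $H^2(X,T_X(-\log D))=0$, the pair $(X,D)$ lifts to characteristic zero
over a smooth base, and $S$ has at most four singular points.
\end{corollary}

Let us sketch the proof. Suppose that no elementary blow up can be undone, and
take a $(-1)$ curve $C$ of least anticanonical degree $\ell$ on $S$. By the Hodge
index theorem, either $S$ has a very special ruling, or we can choose $C$ to meet
at most one $(-2)$ curve, and so at most three exceptional curves. Riemann--Roch
then gives an effective adjoint divisor of degree less than $2\ell$, which has to
be zero or a single $(-1)$ curve. The first alternative gives type III, and the
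second gives type IV.

Several ingredients are borrowed. Curves of least degree and their adjoint
divisors come from Zhang \cite{Zha88}, who follows Miyanishi and Tsunoda; see also
\cite{GZ94}. In particular Lemma \ref{loop} and the alternative at the start of
Section \ref{three} are essentially his. The inverse of an elementary blow up is
the \emph{elementary swap} of Palka and Pe\l ka \cite{PP24,PP25}. They showed that
swaps preserve the del Pezzo property, used them to classify the surfaces having a
ruling of degree at most three on $D$, and followed the cohomology of
$T_X(-\log D)$ along them. Type III consists of the simplest of their surfaces
with a descendant with elliptic boundary. Hwang \cite{Hwa20} constructed such
\emph{cascades} for toric surfaces and conjectured that they exist more generally.
The surface of type IV, and the computation that singles out characteristic five,
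are in \cite[Section 4]{Nag21}. Our contribution is the direct proof that every
surface other than a seed admits a swap.

Section \ref{tools} contains the tools. Sections \ref{easy} and \ref{three} study
a curve of least degree according to how it meets $D$. In Section
\ref{classification} we prove Theorem \ref{main} and compare it with Lacini's
list, and in Section \ref{applications} we prove Corollary \ref{lifting}.

\section{Notation}

The field $k$ is algebraically closed, with $\operatorname{char}(k)\neq2,3$. A
\textbf{log del Pezzo surface} is a projective klt surface with ample
anticanonical divisor. Throughout, $S$ is one of Picard number one,
$\pi:X\to S$ is its minimal resolution, $D$ is the reduced exceptional divisor,
$K=K_X$ and $\rho=\rho(X)$.

The surface $X$ is rational \cite[Theorem 3.5]{Tan15}. The divisor $D$ is a
negative definite simple normal crossings forest of $\rho-1$ smooth rational
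curves. Each meets at most three others, its \textbf{neighbors}
\cite[Theorem 4.7]{KM98}. A component of $D$ is \textbf{light} if it is a $(-2)$
curve and \textbf{heavy} otherwise. A chain of curves with self-intersections
$-n_1,\dots,-n_r$ is written $(n_1,\dots,n_r)$. A \textbf{ruling} is a
$\PP^1$-fibration.

Write $\pi^*K_S=K+\Delta$ with $\Delta=\sum e(E)E$. The \textbf{coefficients}
$e(E)$ lie in $[0,1)$ and are determined by
\begin{equation}\label{coefficients}
n\,e(E)=n-2+\sum_{E'\text{ neighbor of }E}e(E'),\qquad n=-E^2.
\end{equation}
A neighbor of $E$ therefore has coefficient at least $e(E)/2$. If it is light and
has a second neighbor, its coefficient is at least $2e(E)/3$. This gives the lower
bounds
\begin{equation}\label{bounds}
e(E)\geqslant\frac{n-2}{n},\qquad\frac{2n-4}{2n-1},\qquad
\frac{3n-6}{3n-2},\qquad\frac{n-2}{n-1}.
\end{equation}
They hold, respectively, always, if $E$ has a neighbor, if $E$ has a light
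neighbor with a second neighbor, and if $E$ has two neighbors. So a heavy curve
has $e\geqslant1/3$, and it is a $(-3)$ curve if $e<1/2$.

Put $L=-(K+\Delta)$ and $v=L^2=-K\cdot L>0$. The \textbf{degree} of a divisor $P$
is $\deg P=L\cdot P$. A curve $V\not\subseteq D$ has positive degree, so
$K\cdot V<0$. Hence the negative curves outside $D$ are $(-1)$ curves, and they
satisfy $\Delta\cdot V<1$. In particular a $(-1)$ curve meets the heavy curves at
most twice in total. Intersections are always counted with multiplicity.

We say that $P$ is \textbf{nef on $D$} if $P\cdot E\geqslant0$ for all
$E\subseteq D$. An effective divisor that is supported on $D$ and nef on $D$ is
zero. Finally, by Riemann--Roch on a rational surface, $|K+Q|\neq\emptyset$
whenever $Q>0$ and $Q\cdot(K+Q)\geqslant0$.

\section{Simple curves and minimal curves}\label{tools}

\subsection{Simple curves}

\begin{definition}
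A $(-1)$ curve $V$ is \emph{simple} if $V+D$ has simple normal crossings,
$V\cdot D\leqslant2$, and $V$ meets the light curves exactly once.
\end{definition}

\begin{lemma}\label{descent}
Let $\varphi:X\to X'$ contract a $(-1)$ curve $V$.
\begin{enumerate}
\item Either $V$ meets a light curve, or it meets a $(-3)$ curve twice.
\item If $V$ is simple, then $X'$ is the minimal resolution of a rank one log del
Pezzo surface and $\varphi$ is an elementary blow up.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-K_{X'}=\varphi_*L+\varphi_*\Delta$ with $\varphi_*L$ nef and big. In the
Zariski decomposition $-K_{X'}=L'+\Delta'$, therefore, $L'$ is big and
$\Delta'\leqslant\varphi_*\Delta$. Any curve $E'$ with $K_{X'}\cdot E'\geqslant0$
has $L'\cdot E'=0$: either $E'$ lies in $\Delta'$, or both $L'\cdot E'$ and
$\Delta'\cdot E'$ are non-negative. By the Hodge index theorem, the curves
orthogonal to $L'$ have negative definite intersection matrix, and there are at
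most $\rho-2$ of them. So some $E\subseteq D$ has
$K_{X'}\cdot\varphi(E)=K\cdot E-V\cdot E<0$. This proves (1).

Let $V$ be simple and let $G$ be the light curve that it meets. Then $G$ is the
only such $E$. Hence $D'=\varphi_*(D-G)$ consists of all the curves orthogonal to
$L'$, and it supports $\Delta'$. If $Z>0$ is supported on $D'$, then
$L'\cdot(K_{X'}+Z)<0$, so $|K_{X'}+Z|=\emptyset$ and $p_a(Z)\leqslant0$. By
Artin's criterion \cite{Art62}, $D'$ contracts to rational singularities of a
projective surface $S'$ of rank one, whose minimal resolution is $X'$. The
pullback of $K_{S'}$ is $K_{X'}+\Delta'=-L'$. As $\varphi_*D$ has simple normal
crossings and $\Delta'$ has coefficients less than one, $S'$ is a log del Pezzo
surface. Definition \ref{elementary} holds with $A=\varphi(G)$.
\end{proof}

\subsection{Minimal curves}\label{assumptions}

From here to the end of Section \ref{three} we assume that
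\emph{$\rho\geqslant3$, that $D$ has a heavy component, and that $X$ has no simple
curve}. Let $\ell$ be the least degree of a $(-1)$ curve, and call a $(-1)$ curve
\emph{minimal} if it has degree $\ell$.

The $K$-negative extremal rays of $X$ are spanned by $(-1)$ curves. By the cone
theorem, the divisor
\[
M=L+\ell K
\]
is nef. It is zero on minimal curves and light curves, and positive on heavy
curves. In particular $\deg V\geqslant\ell(-K\cdot V)\geqslant\ell$ for every
curve $V\not\subseteq D$.

\begin{lemma}\label{small}
Let $P$ be an effective divisor with $\deg P<2\ell$.
\begin{enumerate}
\item Either $P$ is supported on $D$, or $P=V+P_D$, where $P_D\geqslant0$ is
supported on $D$ and $V$ is an irreducible curve with $K\cdot V=-1$.
\item If $P$ is nef on $D$ and orthogonal to a divisor of positive square, then
$P$ is zero or a $(-1)$ curve.
\end{enumerate}
\end{lemma}

\begin{proof}
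Part (1) follows from the last inequality. In (2), let $P\neq0$. Then $P=V+P_D$ as
in (1), $V^2\geqslant-1$ by adjunction, and $P^2<0$ by the Hodge index theorem. So
\[
-1\geqslant P^2=V^2+V\cdot P_D+P\cdot P_D\geqslant-1.
\]
It follows that $V^2=-1$ and $V\cdot P_D=P\cdot P_D=0$. Then $P_D^2=0$, and
$P_D=0$.
\end{proof}

A \emph{loop} of a $(-1)$ curve $V$ is a connected divisor $0<Z\leqslant D$ that
is minimal with the property $V\cdot Z\geqslant2$. Either $Z$ is irreducible, or
it is a chain that $V$ meets once at each end and nowhere else. By adjunction,
$K+V+Z$ is nef on $D$, and $|K+V+Z|\neq\emptyset$. If $V$ has no loop, it meets
each connected component of $D$ at most once, and $V+D$ has simple normal
crossings.

\begin{lemma}\label{loop}
If a minimal curve $C$ has a loop $Z$, then $-K\sim C+Z$ and $C\cdot D=2$. The
components of $D-Z$ are light and disjoint from $C+Z$.
\end{lemma}

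\begin{proof}
A member of $|K+C+Z|$ has degree $\ell-v<\ell$, so it is supported on $D$. Being
nef on $D$, it is zero. Now intersect with $C$ and with the components of $D-Z$.
\end{proof}

\subsection{A useful fact}

In the next lemma and its applications, the symbols $I_m$, $II$, $III$, $IV$
denote Kodaira's types of curves.

\begin{lemma}\label{euler}
Let $Y$ be a smooth rational surface with $K_Y^2=1$ and eight $(-2)$ curves. If
$|-K_Y|$ has a member of type $IV$ made of one $(-1)$ curve and two $(-2)$ curves,
then it has no member of type $I_1$, $II$ or $III$.
\end{lemma}

\begin{proof}
The given member is nef, so $Y$ is a weak del Pezzo surface of degree one. Blow up
the base point of $|-K_Y|$. Since $\operatorname{char}(k)\neq2,3$, we get an
elliptic fibration, and the Euler numbers $\chi(F)$ of its singular fibers add up
to $12$. If $F$ has $m(F)$ components, then $\sum(m(F)-1)=8$. Thus the numbers
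$\chi(F)-m(F)+1$ add up to four. They equal one for multiplicative fibers and two
for additive fibers.

Besides $IV$, there is therefore either one additive fiber with seven components,
or a pair $I_a$, $I_b$ with $a+b=8$. If $a=1$, the unimodular lattice $K_Y^\perp$
contains $A_2\oplus A_6$ with finite index. This is impossible because $21$ is not
a square.
\end{proof}

\section{Rulings and loops}\label{easy}

\begin{proposition}\label{ruled}
If every minimal curve meets the light curves at least twice, then $X$ is a seed
of type II.
\end{proposition}

\begin{proof}
Let $C$ be minimal. The space $M^\perp$ is negative semidefinite, and its
isotropic vectors are multiples of $M$. If $G$ is light and $C\cdot G\geqslant2$,
then $(C+G)^2>0$, which is excluded. So $C$ meets two distinct light curves
$G_1,G_2$ once each. The divisor $F=2C+G_1+G_2$ has square $2G_1\cdot G_2$. Hence
$F^2=0$, $F$ is a fiber of a ruling, and $M$ is a positive multiple of $F$.

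It follows that light curves are vertical, heavy curves are horizontal, and
vertical $(-1)$ curves are minimal. Therefore every singular fiber has the same
shape as $F$. If there are $\nu$ of them, then $\rho=2+2\nu$ and there are $2\nu$
light curves. So there is exactly one heavy curve $H$. If $C\cdot H>0$, then $C$
has no loop by Lemma \ref{loop}, so $C\cdot H=1$ and $H\cdot G_i=0$. In any case
$H\cdot F\leqslant2$.

\textbf{Case 1:} $H\cdot F=1$. Then $H$ has $\nu$ neighbors, so $\nu\leqslant3$.
Contracting the vertical curves that miss $H$ shows that $X$ is of type II.

\textbf{Case 2:} $H\cdot F=2$. Say that $H$ meets the $(-1)$ curve in $r$ of the
singular fibers, and both light curves in the other $u$. Then $r\leqslant2$ by
Riemann--Hurwitz, and $u\leqslant1$ since $H$ has at most three neighbors. Let
$C'$ be the sum of the $(-1)$ curves of those $u$ fibers. The divisor $K+H-C'$ is
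zero on all vertical curves and is $-2$ on $H$, so $K+H-C'\equiv-F$. Intersecting
with $K$ and using $K^2=8-2r-2u$, we find $-H^2=2r+u-4\leqslant1$, a
contradiction.
\end{proof}

\begin{proposition}\label{looped}
If a minimal curve $C$ has a loop $Z$ and meets the light curves at most once,
then $X$ is a seed of type III.
\end{proposition}

\begin{proof}
We use Lemmas \ref{loop} and \ref{descent}(1). If $Z$ is irreducible, it is a
$(-3)$ curve $H$. We then contract $C$ and put $j=1$. Otherwise one end $G$ of $Z$
is light and the other end $H$ is heavy. As $C$ is not simple, $Z=G+H$ and $C$
passes through $G\cap H$. We then contract $C$ and $G$ and put $j=2$.

On the resulting surface $Y$, the image $B$ of $H$ is an irreducible singular
anticanonical curve, cuspidal if $j=2$. Since $-K_Y$ is big, $B^2>0$, so $-K_Y$ is
nef. The components of $D-Z$ give $\rho(Y)-1$ curves of square $-2$, so $Y$ is a
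seed of type I. Finally $B^2=1$ if $j=1$, and $B^2=H^2+5\leqslant2$ if $j=2$.
\end{proof}

\section{Minimal curves through three singular points}\label{three}

Here we treat the remaining case.

\begin{proposition}\label{triple}
If a minimal curve $C$ has no loop and meets the light curves at most once, then
$X$ is a seed of type III or IV.
\end{proposition}

By Lemma \ref{descent}(1), $C$ meets a light curve $G$. As $C$ is not simple, it
also meets two heavy curves $H_1,H_2$. These three curves lie in distinct
connected components of $D$. Put $e_i=e(H_i)$. Since $e_1+e_2<1$, we may assume by
\eqref{bounds} that $H_1^2=-3$ and $H_2^2=-n$ with $3\leqslant n\leqslant5$.

Let $Q=2C+G+H_1+H_2$. The divisor $K+Q$ is zero on each component of $Q$, so it is
linearly equivalent to an effective divisor. It is nef on $D$, has degree
$2\ell-v$, and is orthogonal to $6C+3G+2H_1+H_2$, whose square is $6-n>0$. By
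Lemma \ref{small}, it is equivalent to zero or to a $(-1)$ curve.

If $K+Q\sim0$, the other components of $D$ are light and disjoint from $Q$.
Contracting $C,G,H_1$ turns $H_2$ into a cuspidal anticanonical curve of square
$6-n\in\{1,2,3\}$ on a seed of type I. So $X$ is of type III with $j=3$.

From now on
\[
K+Q\sim\Gamma,
\]
where $\Gamma$ is a $(-1)$ curve of degree $2\ell-v$, necessarily disjoint from
$Q$. Then $K^2=\Gamma^2+Q^2=2-n$, so $D$ has $n+7$ components. Put
$D_0=D-G-H_1-H_2$. We have
\begin{equation}\label{gamma}
\Gamma\cdot E=K\cdot E+Q\cdot E\qquad\text{for }E\subseteq D_0.
\end{equation}
Thus the components of $D$ that meet $\Gamma$ are the neighbors of $G,H_1,H_2$ and
the heavy curves of $D_0$. There is at least one heavy curve $R\subseteq D_0$.
Otherwise we would have
\[
v=K^2+K\cdot\Delta=2-n+e_1+(n-2)e_2\leqslant(n-2)(e_1+e_2-1)<0.
\]

\subsection{$\Gamma$ has no loop}

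\begin{lemma}\label{noloop}
The curve $\Gamma$ has no loop.
\end{lemma}

\begin{proof}
Let $Z$ be a loop, contained in $D_0$ if possible, and let $P\in|K+\Gamma+Z|$.
Then $P$ is nef on $D$ and $\deg P=2\ell-2v$.

\textbf{Case 1:} $Z\leqslant D_0$. Then $P\cdot C=-1$, so Lemma \ref{small}(1)
gives $P=C+P_D$ with $C\cdot P_D=0$. Hence $P_D^2=P\cdot P_D\geqslant0$, and
\[
K+\Gamma+Z\sim C.
\]
Intersecting with $H_2$ gives $n=3$, and intersecting with $\Gamma$ gives
$\Gamma\cdot Z=2$. Likewise the components of $D_0-Z$ are light and disjoint from
$\Gamma$. So $\Gamma\cdot D=2$ and $R\subseteq Z$. Now apply Lemma
\ref{descent}(1) to $\Gamma$, which meets $R$ and is not simple. Either $Z=R$, or
$Z=R+E$ with $E$ light and $\Gamma$ passing through $R\cap E$. In both cases
$R^2=-3$, by \eqref{gamma} in the second.

Contract $C$ and $\Gamma$. We get a surface $Y$ with $K_Y^2=1$, on which eight of
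the ten components of $D$ are $(-2)$ curves. The images of $G+H_1+H_2$ and of $Z$
are anticanonical. The first has type $IV$, and the second has type $I_1$, $II$ or
$III$. This contradicts Lemma \ref{euler}.

\textbf{Case 2:} No loop lies in $D_0$. Then the connected component of $R$ in $D$
contains none of $G,H_1,H_2$. Indeed, by \eqref{gamma}, the path from $R$ to such
a curve would contain a loop after its last component is removed. On the other
hand $Z$ contains exactly one of $G,H_1,H_2$. So $Z$ omits $R$ and some $H_i$,
which gives $P\cdot R\geqslant2$ and $P\cdot H_i\geqslant1$. Thus $P\neq0$ and
$\Delta\cdot P\geqslant1$. Lemma \ref{small}(1) gives $-K\cdot P\leqslant1$, so
$\deg P\leqslant0$. Then $P$ is supported on $D$ and nef on $D$, a contradiction.
\end{proof}

By the lemma and \eqref{gamma}, each of $G,H_1,H_2$ has at most one neighbor. The
heavy curves of $D_0$ are $(-3)$ curves. They lie in distinct connected components
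of $D$, which contain none of $G,H_1,H_2$. Their number $\eta$ is one or two. As
$\Gamma$ meets $R$ and a light curve, and is not simple, we have
\[
\Gamma\cdot D\geqslant3.
\]
We write $E_i$ for the neighbor of $H_i$, when there is one.

\subsection{$G$ has a neighbor}

\begin{lemma}\label{isolated}
The curve $G$ cannot have a neighbor.
\end{lemma}

\begin{proof}
Let $E$ be a neighbor of $G$. Contract $\Gamma,C,G,H_1$. Then $H_2$ becomes a
cuspidal anticanonical curve of square $6-n$, and $E$ becomes a smooth rational
curve of square one. The latter defines a birational morphism to $\PP^2$. It sends
$H_2$ to a cuspidal cubic, $E$ to its cuspidal tangent, and $\Gamma$ to a point $z$
on this line other than the cusp.

This morphism consists of $n+3$ blow ups at smooth points of the cubic and of its
strict transforms. We call these points \emph{centers}. The centers over a given
point of $\PP^2$ form a sequence, whose first member we call \emph{proper}. Their
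exceptional curves form a chain of light curves ending in a $(-1)$ curve. A curve
through a center also passes through the preceding ones.

Define the \emph{weight} of a center as the degree of its total exceptional
divisor, divided by $\ell$. Weights are at least one, and are constant along each
sequence. Put $\gamma=\deg\Gamma/\ell<2$. The class of a line is
$h=E+\Gamma+H_1+2G+3C$, of degree $(3+\gamma)\ell$. The total exceptional divisors
over the cusp are $H_1+G+2C$, $G+C$ and $C$. So $\deg H_2=0$ says that the weights
of all the centers add up to $3+3\gamma$.

Besides $H_2$ and $E$, the components of $D$ that meet $h$ are those in the table.
The number of centers on each is read from its self-intersection, and their total
weight from the fact that it has degree zero.
\begin{center}
\small
\begin{tabular}{l|l|c|c}
curve & image & centers & weight\\ \hline
heavy curve of $D_0$ & line through $z$ & $3$ & $3$\\
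$E_2$ & line through $z$ & $2$ & $3$\\
$E_1$ & conic through $z$ and the cusp & $4$ & $4+\gamma$\\
neighbor $T\neq G$ of $E$ & line missing $z$ and the cusp & $3$ & $3+\gamma$
\end{tabular}
\end{center}
These curves are pairwise disjoint on $X$, so B\'ezout's theorem tells how many
centers two of them share. The three centers on $R$ have weight one. Let $\Lambda$
be the set of the other $n$ centers, of total weight $3\gamma$.

Suppose that $E_1$ exists. It shares one center with $R$, so it contains three
centers of $\Lambda$, of total weight $3+\gamma$. The rest of $\Lambda$ has weight
$2\gamma-3<1$. Hence $n=3$ and $E_1$ contains $\Lambda$. Then $E_2$ does not exist,
since it would meet the conic at $z$ and at two centers. After exchanging $H_1$
and $H_2$, we may therefore assume that $E_1$ does not exist.

Let $u=\Gamma\cdot D-1\geqslant2$ be the number of lines through $z$ in the table.
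Let $\tau$ be the number of curves $T$, and $r$ the number of proper centers.
Counting the components of $D$ gives $n+7=4+u+\tau+(n+3-r)$, that is,
\[
r=u+\tau.
\]
Projection from $z$ has degree three on the normalization of the cubic, and is
totally ramified over the cusp. By Riemann--Hurwitz,
\begin{itemize}
\item[$(*)$] if $R$ contains only one proper center, so that it is a flex line,
then no other line through $z$ in the table is tangent to the cubic.
\end{itemize}

\textbf{Case 1:} $\tau=0$. Each of the $u$ lines then contains exactly one proper
center, and so is tangent to the cubic. This contradicts $(*)$.

\textbf{Case 2:} $\tau\geqslant2$. For two such curves $T,T'$, the divisor
$2(C+G+E)+T+T'$ lies in $M^\perp$ and has square zero. So it is a multiple of $M$.
But it is disjoint from $R$, while $M\cdot R>0$.

\textbf{Case 3:} $\tau=1$. The line $T$ shares one center with $R$, so it contains
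two centers of $\Lambda$, of total weight $2+\gamma$. The other $n-2$ centers of
$\Lambda$ have total weight $2\gamma-2<2$, so $n=3$. A line of the table through
$z$, other than $R$, has its centers in $\Lambda$ and shares exactly one with $T$.
It must be $E_2$. Thus $u=2$ and $r=3$.

Write $\Lambda=\{a,b,c\}$, with $a,b$ on $T$ and $b,c$ on $E_2$. Then $c$ has
weight $2\gamma-2\geqslant1$, so $a$ has weight $3\gamma-3>1$. No center follows
$a$, because every other center lies on $R$ or $E_2$. If $a$ is proper, its
exceptional curve meets only $H_2$ and $T$, and is simple.

So $a$ follows a center on $T$ of the same weight, which can only be $b$. Then $b$
is proper, being the only center common to $T$ and $E_2$. The center $c$ forms a
sequence by itself: it is not on $T$ or $R$, and $b$ is already followed by $a$.
As $r=3$, the line $R$ contains only one proper center. By $(*)$, $E_2$ is
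transverse to the cubic at $c$. The exceptional curve over $c$ meets only $H_2$ and
$E_2$, at distinct points, and is simple. This is again a contradiction.
\end{proof}

\subsection{$G$ has no neighbor}

\begin{lemma}\label{numerics}
We have $n=3$ and $\eta=1$. Both $E_1$ and $E_2$ exist, and
\begin{equation}\label{second}
K+2\Gamma+E_1+E_2+R\sim2C+G.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be a sum of three components of $D$ that meet $\Gamma$, including the
$\eta$ heavy ones. The divisor $K+2\Gamma+W$ is zero on $\Gamma$ and on the
components of $W$, so there is $P\in|K+2\Gamma+W|$. Since
\[
P\cdot C=(P-C)\cdot G=(P-C-G)\cdot C=-1,
\]
the divisor $U=P-2C-G$ is effective. It has degree $2\ell-3v$, and it is zero on
$C$, $G$, $\Gamma$ and the components of $W$. Moreover
\[
K\cdot U=2-n+\eta,\qquad U\cdot H_1=W\cdot H_1-1,\qquad
U\cdot H_2=W\cdot H_2+n-4.
\]

If $U$ contained some $H_i$, it would contain $C$, because $U\cdot C=0$. By Lemmas
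\ref{small}(1) and \ref{isolated}, $U\cdot G$ would then be odd. So
$U\cdot H_i\geqslant0$, and $U$ is nef on $D$. As $U$ is orthogonal to $3\Gamma+W$,
whose square is $3-\eta$, it is zero or a $(-1)$ curve. Also
$U\cdot H_1\geqslant0$ shows that $E_1$ exists and lies in $W$. By \eqref{bounds}
we get $e_1\geqslant2/5$, so $e_2<3/5$ and $n\leqslant4$.

\textbf{Case 1:} $\eta=2$. Then $W\cdot H_2=0$, so $n=4$. Hence $K\cdot U=0$ and
$U=0$. In particular $\Gamma$ meets no component of $D-W$. Contract $C,G,\Gamma$.
We get a surface $Y$ with $K_Y^2=1$, on which the eight components of
$D-G-H_1-E_1$ are $(-2)$ curves. The images of $W$ and of $H_1+H_2$ are
anticanonical, of types $IV$ and $III$. This contradicts Lemma \ref{euler}.

\textbf{Case 2:} $\eta=1$. Then $W=E_1+E_2+R$. If $n=3$, then $K\cdot U=0$, so
$U=0$ as claimed.

If $n=4$, then $U$ is a $(-1)$ curve. It meets $H_2$ once, and otherwise meets $D$
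only in the neighbors of $E_1,E_2,R$ that lie in $D_0$. We have $e_1\geqslant2/5$
and $e_2\geqslant4/7$. A second neighbor of $E_1$ would give $e_1\geqslant3/7$, and
one of $E_2$ would give $e_2\geqslant3/5$. Both contradict $e_1+e_2<1$. Two
neighbors of $R$ would give $\Delta\cdot U\geqslant e_2+e(R)\geqslant4/7+1/2>1$. So
$U\cdot D\leqslant2$ and $U$ has no loop. By Lemma \ref{descent}(1) it is simple, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triple}]
It remains to identify the surface of Lemma \ref{numerics}, which has $\rho=11$.
By \eqref{second} and \eqref{gamma}, the four components of $D_0-E_1-E_2-R$ are
light and disjoint from $Q,\Gamma,E_1,E_2,R$. The chain $\Gamma+E_1+H_1+2C+G$ is a
fiber of a ruling with sections $R$ and $E_2$, and those four curves are vertical.

Any other singular fiber consists of $(-1)$ curves and light curves, and $R$ meets
it in a $(-1)$ curve of multiplicity one. Contracting this curve and arguing by
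induction, we see that the fiber is a chain $(1,2,\dots,2,1)$. These fibers contain
four light curves and contribute $11-2-4=5$ to $\rho$. So there is just one, namely
$(1,2,2,2,2,1)$. Each of its ends meets $H_2$ once, because $K+Q\sim\Gamma$, and
meets $E_2+R$ once, by \eqref{second}.

Contract $C,G,H_1$. Contract $\Gamma,E_2$ to a point $o$. Contract five consecutive
curves of the last chain, starting at the end that meets $R$, to a point $q\neq o$.
We reach $\PP^2$. The curve $H_2$ becomes a cuspidal cubic. The curve $R$ becomes a
smooth conic meeting it five times at $q$ and once at $o$. The curve $E_1$ becomes a
line through the cusp, tangent to the conic at $o$.

Choose coordinates in which the cubic is $y=x^3$, parametrized by $(t,t^3)$. The
lines through the cusp are then the vertical ones. The restriction of a conic to the
cubic has no $t^5$ term, so $t(o)=-5t(q)$. Since $o\neq q$, we may scale to
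$t(q)=1$. Expanding $(t-1)^5(t+5)$, we find that the conic is
\[
y^2-15xy+40y-45x^2+24x-5=0.
\]
Its $y$-derivative at $o=(-5,-125)$ is $-135=-3^3\cdot5$, and this must vanish.
Hence $\operatorname{char}(k)=5$, the conic is $x=y^2$, and $o=(0,0)$. So $X$ is the
seed of type IV.
\end{proof}

\section{Classification}\label{classification}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the minimal resolution of a rank one log del Pezzo surface. By Lemma
\ref{descent}(2) and induction on $\rho$, we may assume that $X$ has no simple
curve. If $D$ has no heavy component, $X$ is of type I. If it has one and $\rho=2$,
then $X=\FF_n$ is of type II. Otherwise the assumptions of Subsection
\ref{assumptions} hold, and one of Propositions \ref{ruled}, \ref{looped} and
\ref{triple} applies.

Conversely, let $X$ be a smooth rational surface containing a disjoint union $D$ of
klt resolution graphs with $\rho-1$ components. These graphs are rational, so $D$
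contracts to a projective klt surface of rank one \cite{Art62}. It is log del Pezzo
as soon as $K+\Delta$ is negative on one curve. For an elementary blow up, the new
$(-1)$ curve has this property by definition. For type II we take a general fiber.

For type III, the components of $D$ other than the $(-2)$ curves of $Y$ form
\[
(3),\qquad(2,\,5-K_Y^2),\qquad(2)+(3)+(6-K_Y^2)
\]
for $j=1,2,3$ respectively. The last exceptional curve $C$ has $\Delta\cdot C$ at
most $2/3$, $6/7$ and $14/15$. For type IV, the cubic, the conic, the line $x=0$ and
the exceptional curves of square at most $-2$ form
\begin{equation}\label{five}
2(3,2)+(3)+(2)+(2,2,2,2).
\end{equation}
The last exceptional curve over the cusp has $\Delta\cdot C=4/5$.
\end{proof}

\subsection{Running the recursion}

To list the elementary blow ups of $X$ one needs its $(-1)$ curves. They are found
by a finite computation in $\operatorname{Pic}(X)$, in the manner of Vinberg's
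algorithm.

\begin{proposition}\label{effective}
There are finitely many classes $A$ that are nef on $D$ and satisfy
$A^2=K\cdot A=-1$ and $0<\deg A\leqslant1$. They include all $(-1)$ curves. Such a
class is that of a $(-1)$ curve if and only if $A\cdot V\geqslant0$ for every $(-1)$
curve $V$ of smaller degree.
\end{proposition}

\begin{proof}
Finiteness holds because $L^\perp$ is negative definite. Of the rest, only the
sufficiency of the last condition needs proof. By Riemann--Roch we may take $A$
effective. It has a component $V$ with $A\cdot V<0$, necessarily a $(-1)$ curve. By
assumption $\deg V=\deg A$, so $A=V+P_D$ with $P_D$ supported on $D$. Now
$A\cdot V<0$ gives $V\cdot P_D=0$. Hence $P_D^2=A\cdot P_D\geqslant0$ and $A=V$.
\end{proof}

\begin{example}
On the seed of type IV, blow up the point where the cubic meets the $(-1)$ curve over
the cusp, or the one over $(1,1)$. The sums in Definition \ref{elementary} are
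$4/11+4/7$ and $5/13+4/7$, so both blow ups are elementary. They give the other two
surfaces of \cite[Example 4.2]{Nag21}.
\end{example}

\subsection{Comparison with Lacini's list}

A prime divisor on $X$ is a \emph{tiger} if it has coefficient at least one in
$\Delta+\pi^*\alpha$ for some effective $\mathbb{Q}$-divisor $\alpha\equiv-K_S$. We
understand the families of \cite[Section 6.1]{Lac20} as they are derived in
\cite[Theorem 6.2]{Lac20}, so that LDP18--LDP22 describe surfaces with a tiger on
$X$. The following omission was first noticed in \cite{Nag21}.

\begin{proposition}\label{missing}
The surface of type IV lies in none of the families LDP1--LDP22.
\end{proposition}

\begin{proof}
By \eqref{five} it has three non Du Val points, and $\rho=11$. The constructions
LDP15--LDP17 have $\rho\geqslant12$. The constructions LDP1--LDP14 give at most two
non Du Val points: one contains the triple section in LDP1, a conic in LDP2, or the
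nodal or cuspidal curve in the others, and the remaining heavy curves lie over a
single point. So it suffices to show that there is no tiger on $X$.

We use the notation of Section \ref{three}. Here
\begin{gather*}
\Delta=\tfrac25(H_1+H_2)+\tfrac15(E_1+E_2)+\tfrac13R,\qquad v=\tfrac2{15},\qquad
\deg\Gamma=\tfrac4{15},\\
-2K\sim\Gamma+H_1+H_2+E_1+E_2+R.
\end{gather*}
A curve $V\neq\Gamma$ outside $D$ thus has
$\Delta\cdot V\leqslant\frac45(-K\cdot V)$, and so $\deg V\geqslant1/5$. Every curve
outside $D$ has degree larger than $v$, so none is a tiger.

If $E\subseteq D$ is a tiger and is horizontal for a ruling with fiber $F$, then
$\deg F=\pi^*\alpha\cdot F\geqslant1-e(E)$. The class of a line has degree $14/15$.
The total exceptional divisors have degrees $6/15$, $3/15$, $3/15$ over the cusp, and
$4/15$ over $o$ and $q$. The following pencils violate the inequality for each of the
ten components of $D$.
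\begin{itemize}
\item Lines through the cusp have degree $8/15$ and meet $H_1$, $H_2$ and $R$.
\item Lines through $o$ have degree $10/15$ and meet $E_2$.
\item Lines through $q$ have degree $10/15$ and meet $E_1$ and the first exceptional
curve over $q$.
\item For $i=2,3,4$, conics through the first $i$ points over $q$ and the first $4-i$
over $o$ have degree $12/15$ and meet the $i$-th exceptional curve over $q$.
\item Conics through $o$, $q$ and the first two points over the cusp have degree
$11/15$ and meet $G$.
\end{itemize}
These pencils of conics are rulings, as they contain the smooth conic $x=y^2$ or
$y=x^2$.
\end{proof}

\begin{remark}
The wording of LDP22 does not itself forbid further horizontal components of $D$. On
its loosest reading it only asks that some component of $D$ be a section or a
bisection of some ruling. Read that way, \cite[Theorem 1.1]{Lac20} is true and follows
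from Theorem \ref{main}. Indeed, the property passes to elementary blow ups, and it
holds in types II, III and IV for the negative section, $B$ and $R$. In type I, other
than $\PP^2$, every ruling has a horizontal light curve $G$, and the Hodge index
theorem for $-K$ and $2F+(F\cdot G)G$ gives $F\cdot G\leqslant2$. This reading is much
weaker than the intended one.
\end{remark}

\section{Applications}\label{applications}

\begin{proof}[Proof of Corollary \ref{lifting}]
By Serre duality, the first claim says that $\Omega_X(\log D)\otimes\omega_X$ has no
non-zero section.

\textbf{Step 1:} This property passes to an elementary blow up $X\to X'$. With the
notation of Definition \ref{elementary}, a section on $X$ gives a section of
$\Omega_{X'}(\log(D'+A))\otimes\omega_{X'}$ away from one point, and hence everywhere.
Its residue along $A$ is a section of $\omega_{X'}|_A\cong\mathcal{O}_{\PP^1}(-1)$, so
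it vanishes. We are left with a section of $\Omega_{X'}(\log D')\otimes\omega_{X'}$.

\textbf{Step 2:} The property holds for seeds. As $p>5$, they have type I, II or III,
and $-K$ is effective. So it is enough to show that $H^0(\Omega_X(\log D))=0$. On a
rational surface $H^0(\Omega_X)=0$ and
$H^1(\Omega_X)=\operatorname{Pic}(X)\otimes k$. By the residue sequence, we must check
that the components of $D$ are independent in $\operatorname{Pic}(X)/p$.

In type I they span a root lattice of rank $9-K^2\leqslant8$. Let $d$ be the absolute
value of its determinant. Then $dK^2$ is a square, because $\operatorname{Pic}(X)$ is
unimodular. If $p$ divided $d$, we would have $p=7$, exactly one summand $A_6$, and
$K^2\leqslant3$. Then $7$ would divide $dK^2$ exactly once. So $p\nmid d$.

In type II, a relation cannot involve the section, as one sees by intersecting with a
fiber. The other components are disjoint $(-2)$ curves.

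In type III, push a relation forward to $Y$. There $B$ and the $(-2)$ curves span a
lattice of determinant $\pm dK_Y^2$, which is prime to $p$ since $K_Y^2\leqslant3$. So
the relation involves only exceptional curves of $X\to Y$, and these are part of a
basis of $\operatorname{Pic}(X)$.

By Theorem \ref{main}, $H^2(X,T_X(-\log D))=0$ for every $S$.

\textbf{Step 3:} This group contains the obstructions to lifting $(X,D)$
\cite[Proposition 3.14]{Kat89}, and $H^2(\mathcal{O}_X)=0$ contains those to lifting an
ample line bundle. By Grothendieck's existence theorem, $(X,D)$ lifts projectively over
the Witt ring $W(k)$. By N\'eron desingularization, $W(k)$ is a filtered colimit of
smooth $\mathbb{Z}$-algebras, so the lift is defined over a smooth base.

The geometric generic fiber of the lift is rational by Castelnuovo's criterion. It has
the same $K^2$ as $X$, hence the same Picard number, and it contains a divisor with the
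same weighted graph as $D$. On it $K+\Delta$ is still negative against the lifted ample
class. Contracting gives a rank one log del Pezzo surface in characteristic zero with as
many singular points as $S$. Such a surface has at most four singular points by
Belousov's theorem \cite[Theorem 1.1]{Bel09}.
\end{proof}

\end{document}
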